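\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Co}{\mathrm{C}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Rd}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}
\title{Dimension reduction for C*-algebras by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Santiago's theorem on the stable rank and the topological dimension of tensor products with simple limits of recursive subhomogeneous algebras. Its three stable rank assertions follow from one criterion: a limit with no dimension growth and no elementary subquotients has stable rank one exactly when its index maps vanish. We prove the criterion by putting a single path in general position. The reduction to 1-dimensional noncommutative CW-complexes is then obtained by lifting one unitary for each 2-cell of a grid.
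\end{abstract}

\maketitle

\section{Introduction}

The stable rank of $\Co(X)$ grows with the dimension of $X$, but this dependence can disappear in an inductive limit. D\u{a}d\u{a}rlat, Nagy, N\'emethi, and Pasnicu showed that simple unital limits of homogeneous algebras of bounded dimension have stable rank one \cite{DNNP}. Phillips extended this to recursive subhomogeneous algebras \cite{Phillips}, and Liang to a stable version of them \cite{Liang}.

Santiago \cite{Santiago} found the same behaviour in tensor products that are far from simple. For example, if $\mathcal W$ is the Razak--Jacelon algebra \cite{Jacelon} and $X$ is any compact metric space, then $\Co(X)\otimes\mathcal W$ has stable rank one and is a limit of 1-dimensional noncommutative CW-complexes (NCCW-complexes). His motivation was Robert's conjecture that traces classify the algebras $A\otimes\mathcal W\otimes\K$, for $A$ separable and nuclear; a proof of the conjecture has recently appeared in the preprint \cite{OpenAI}. Our purpose is to give a direct proof of Santiago's theorem. It uses no classification or regularity theory.

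\begin{definition}
A C*-algebra $Q$ is locally contained in a class $\mathcal D$ if each finite subset of $Q$ can be approximated arbitrarily well from the image of a *-homomorphism $D\to Q$ with $D\in\mathcal D$.
\end{definition}

\begin{definition}\label{def: A}
Let $\mathcal A$ be the smallest class that contains the commutative C*-algebras and is closed under forming matrix algebras, hereditary subalgebras, quotients, and extensions, and under local containment.
\end{definition}

The following is the main theorem of \cite{Santiago}. RSH$_0$-algebras and NCCW-complexes are recalled in Sections 2 and 3.

\begin{theorem}\label{thm: main}
Let $B$ be an inductive limit of RSH$_0$-algebras with no dimension growth.
\begin{enumerate}
\item[(i)] Suppose that $B$ has finitely many ideals. Then $\sr(B)=1$ if and only if the index map $\KK_1(B/I)\to\KK_0(I)$ is zero for all ideals $I$.
\item[(ii)] If $B$ is simple and $\KK_0(B)=\KK_1(B)=0$, then $\sr(A\otimes B)=1$ for all $A\in\mathcal A$.
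\item[(iii)] If $B$ is simple and $\KK_1(B)=0$, then $\sr(A\otimes B)=1$ whenever $A$ is locally contained in the class of RSH$_0$-algebras with spectrum of dimension at most one.
\item[(iv)] Suppose that $B$ is a simple limit of a sequence of 1-dimensional NCCW-complexes and that $\KK_0(B)=\KK_1(B)=0$. Let $A\neq0$ be locally contained in the class of C*-algebras stably isomorphic to commutative ones. Then $A\otimes B$ is locally contained in the class of 1-dimensional NCCW-complexes, and its decomposition rank and nuclear dimension are one. If $A$ is separable, then $A\otimes B$ is the inductive limit of a sequence of such complexes.
\end{enumerate}
\end{theorem}

This statement is slightly stronger than the original. In \cite{Santiago}, parts (ii) and (iii) carry hypotheses on the projections of $B$, and the building blocks in (iv) are only required to be stably isomorphic to NCCW-complexes.

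The original proof has three main steps. The simple case rests on Phillips's approximate polar decomposition \cite[Proposition 3.4]{Phillips}, adapted to nonunital algebras through a study of ideals of pullbacks. Next, $\Co(X,B)$ is treated by induction on $\dim X$, patching unitaries along controlled homotopies. Finally, (iv) is deduced from a theorem of Eilers, Loring, and Pedersen on 2-dimensional complexes. Antoine, Bosa, Perera, and Petzka later determined when $\Co([0,1],D)$ has stable rank one \cite[Section 1]{ABPP}. Their result shortens the second step, but it uses Santiago's controlled homotopy lemma and needs $\sr(B)=1$ as an input. The simple case can also be approached through regularity theory \cite{Tikuisis, Lin}, which is considerably deeper.

We use none of these results. The first two steps are replaced by Theorem \ref{thm: criterion}, which we have not seen stated elsewhere. To approximate an element $a$ by invertibles, it suffices to join $a$ to an invertible by a path along which $x^*x+g^2$ remains invertible, where $g=(\epsilon-|a|)_+$. This path need not stay near $a$, so there are no estimates to carry along it. K-theory provides the path modulo the ideal generated by $g$, and a count of dimensions does the rest. The third step is proved directly in Proposition \ref{prop: cells}.

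Several of the ideas are borrowed. The open orbit argument in Lemma \ref{lem: component} is familiar from the theory of unimodular rows \cite{Rieffel, CL}. The dimension count in Lemma \ref{lem: position} is the classical one for matrix-valued functions. The use of growing ranks along the inductive system comes from \cite{DNNP, Phillips}. Removing a 2-cell when an index vanishes is an idea of Eilers, Loring, and Pedersen \cite{ELP1, ELP2}, related to the method of Friis and R{\o}rdam \cite{FR}. Approximation of hereditary subalgebras over an interval, as in Lemma \ref{lem: hereditary}, has a precedent in \cite{EI}.

Section 2 lists the standard facts that we quote and proves two lemmas on the condition that $x^*x+g^2$ be invertible. Section 3 contains the proof of Theorem \ref{thm: main}.

\section{Preliminary definitions and results}

\subsection{Stable rank and K-theory}
Ideals are closed and two-sided, and simple algebras are nonzero. We write $\widetilde Q$ for $Q$ with a new unit adjoined, so that $\sr(Q)=1$ means that $\GL(\widetilde Q)$ is dense in $\widetilde Q$. The following facts will be used freely.

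\begin{enumerate}
\item[(F1)] Stable rank one passes to matrix algebras, quotients, and hereditary subalgebras, and is preserved by local containment. Also, $\sr(Q)=1$ if and only if $\sr(Q\otimes\K)=1$. In a unital algebra of stable rank one, projections cancel and unitaries lift from quotients. See \cite{Rieffel, BP} and \cite[V.3.1]{BlackadarOA}.

\item[(F2)] For an ideal $I$ of $Q$, one has $\sr(Q)=1$ if and only if $\sr(I)=\sr(Q/I)=1$ and the index map $\KK_1(Q/I)\to\KK_0(I)$ is zero \cite[Lemma 3]{Nistor}, \cite[Proposition 4]{LR}. By exactness, the index map is zero if and only if $\KK_1(Q)\to\KK_1(Q/I)$ is surjective, if and only if $\KK_0(I)\to\KK_0(Q)$ is injective.

\item[(F3)] If $A$ or $B$ is an inductive limit of type I algebras, there is a natural exact sequence
\[
0\to\KK_*(A)\otimes\KK_*(B)\to\KK_*(A\otimes B)\to\operatorname{Tor}(\KK_*(A),\KK_*(B))\to0,
\]
whose last map has degree one \cite{Schochet}. The nonseparable case follows from the separable one by continuity of K-theory.

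\item[(F4)] If $B$ is simple and nuclear, the ideals of $A\otimes B$ are the algebras $J\otimes B$ with $J$ an ideal of $A$, and $(A\otimes B)/(J\otimes B)=(A/J)\otimes B$. A hereditary subalgebra has the same K-theory as the ideal it generates. If $Q$ is stable, then $\KK_1(Q)$ is the group of path components of $\GL(\widetilde Q)$. See \cite{BlackadarOA}.
\end{enumerate}

\subsection{Recursive subhomogeneous algebras}
An RSH$_0$-algebra is the last term of a finite sequence of pullbacks
\[
P_0=\Co_0(X_0,\M_{n_0}),\qquad P_i=\Co_0(X_i,\M_{n_i})\oplus_{\Co_0(X_i^{(0)},\M_{n_i})}P_{i-1}.
\]
Here $X_i$ is locally compact and Hausdorff, $X_i^{(0)}\subseteq X_i$ is closed, and the map from the first summand is restriction. A system of such algebras has no dimension growth if the covering dimensions of all the spaces $X_i$ that occur have a common bound. We only need the composition series that the pullbacks provide.

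\begin{definition}
A C*-algebra $R$ belongs to $\Rd_d$ if it has ideals $0=J_0\subseteq J_1\subseteq\dots\subseteq J_k=R$ with $J_i/J_{i-1}\cong\Co_0(U_i,\M_{n_i})$, where each compact subset of $U_i$ has covering dimension at most $d$. A C*-algebra has no dimension growth if, for some $d$, it is the closure of a directed union of subalgebras in $\Rd_d$.
\end{definition}

An RSH$_0$-algebra has such a series, whose spaces are the sets $X_i\setminus X_i^{(0)}$. Compact subsets of these are closed both in $X_i$ and in the spectrum. So the algebra belongs to $\Rd_d$ if the $X_i$, or the spectrum, have dimension at most $d$.

The class $\Rd_d$ is closed under ideals, quotients, matrix algebras, and unitization. By the product inequality for the dimension of compact spaces, $R\otimes R'\in\Rd_{d+e}$ whenever $R\in\Rd_d$ and $R'\in\Rd_e$. Hence the algebra $B$ of Theorem \ref{thm: main} has no dimension growth in the sense just defined. This property passes to ideals, to quotients, and to tensor products with $\K$ or with members of $\Rd_e$.

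An algebra in $\Rd_d$ has only finite-dimensional irreducible representations. Thus, if it is unital, its left invertible elements are invertible.

\subsection{Unimodular pairs}
For a unital C*-algebra $Q$ and $g\in Q_+$, put
\[
S(Q,g)=\{x\in Q: x^*x+g^2\in\GL(Q)\}=\{x\in Q: Qx+Qg=Q\}.
\]
This set is open and contains $\GL(Q)$.

\begin{lemma}\label{lem: component}
Let $Q$ be unital, $a\in Q$, $\epsilon>0$, and $g=(\epsilon-|a|)_+$. Then $a\in S(Q,g)$. If the connected component of $a$ in $S(Q,g)$ contains an invertible element, then $\operatorname{dist}(a,\GL(Q))\le2\epsilon$.
\end{lemma}
\begin{proof}
The first assertion follows from functional calculus. The maps $x\mapsto wx+yg$, with $w\in\GL(Q)$ and $y\in Q$, form a group acting on $S(Q,g)$. If $rx+sg=1$, then
\[
x'=\bigl(1+(x'-x)r\bigr)x+(x'-x)sg,
\]
so all $x'$ near $x$ are in the orbit of $x$. The orbits are therefore open, and each component lies in one orbit. It follows that $a=w+yg$ for some $w\in\GL(Q)$ and $y\in Q$.

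Choose a continuous function $k$ of $|a|$ with $0\le k\le1$, $gk=g$, and $\|ak\|\le2\epsilon$. For $0<t\le1$ the element
\[
w\bigl(1-(1-t)k\bigr)=a-(1-t)ak-tyg
\]
is invertible and lies within $2\epsilon+t\|yg\|$ of $a$. Let $t\to0$.
\end{proof}

\begin{lemma}\label{lem: position}
Let $R\in\Rd_d$ be unital, $g\in R_+$, and $x\in R$, and let $r\ge0$ be an integer with $d<2r+2$. Suppose that $\pi(x^*x+g^2)$ is invertible for every irreducible representation $\pi$ with $\rank\pi(g)<r$. Then $x$ is in the closure of $S(R,g)$.
\end{lemma}
\begin{proof}
Rank is lower semicontinuous on the spectrum of $R$. So the hypothesis says that $x^*x+g^2$ is invertible in a certain quotient of $R$, and it survives small perturbations of $x$.

We argue by induction on the length of the composition series, the case $R=0$ being trivial. Let $J=\Co_0(U,\M_n)$ be the first ideal of the series. Elements of $R$ act as multipliers of $J$, and so define continuous functions $U\to\M_n$. By the inductive hypothesis for $R/J$, we may assume that $x^*x+g^2$ is invertible modulo $J$. The set $Y$ of points of $U$ at which it is singular is then compact, and $\rank g(p)\ge r$ for $p\in Y$.

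Fix $p\in Y$ and choose an $r\times n$ matrix $m$ such that $mg(p)$ has rank $r$. For $q$ near $p$, the kernel of $mg(q)$ has dimension $n-r$, varies continuously with $q$, and contains the kernel of $g(q)$. Choose a compact neighbourhood $K$ of $p$ in $U$ and a continuous map $c\colon K\to\M_{n,n-r}$ whose columns are an orthonormal basis of $\ker mg(q)$. The set
\[
O_K=\{y\in R: y(q)c(q)\text{ is injective for all }q\in K\}
\]
is open, and $y^*y+g^2$ is invertible at each point of $K$ when $y\in O_K$.

We claim that $O_K$ is dense. The linear map $y\mapsto y|_K\,c$ from $R$ to $\Co(K,\M_{n,n-r})$ is surjective, hence open. It is therefore enough to approximate a given $f\in\Co(K,\M_{n,n-r})$ by functions with injective values. The set $Z$ of noninjective matrices is a finite union of submanifolds of real codimension at least $2r+2$. Using a partition of unity in which at most $d+1$ functions are nonzero at each point, we may assume that $f$ takes values in a finite union $L$ of affine subspaces of real dimension at most $d$. Since $d<2r+2$, the set of differences $Z-L$ has measure zero. Adding to $f$ a small constant matrix outside $Z-L$ proves the claim.

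Cover $Y$ by the interiors of finitely many such sets $K_1,\dots,K_l$, and let $V$ be the union of these interiors. Then $x^*x+g^2$ is invertible modulo $\Co_0(V,\M_n)$, and so is $y^*y+g^2$ for all $y$ near $x$. Every such $y$ in the dense set $O_{K_1}\cap\dots\cap O_{K_l}$ belongs to $S(R,g)$.
\end{proof}

\begin{corollary}\label{cor: one}
If $R\in\Rd_1$, then $\sr(R)=1$ and $\KK_0(R)$ is torsion free.
\end{corollary}
\begin{proof}
For the first assertion apply the lemma to $\widetilde R$ with $g=0$ and $r=0$. By (F2), the sequences
\[
0\to\KK_0(J_{i-1})\to\KK_0(J_i)\to\KK_0(\Co_0(U_i))
\]
are then exact. Since $\sr(\Co_0(U_i))=1$, the one-point compactification of $U_i$ has dimension at most one \cite[Proposition 1.7]{Rieffel}. Complex vector bundles over it are determined by their rank functions, so $\KK_0(\Co_0(U_i))$ is torsion free. The second assertion follows by induction on $i$.
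\end{proof}

\section{Main results}

\subsection{Reduction of the stable rank}
A C*-algebra is elementary if it is isomorphic to the compact operators on a nonzero Hilbert space. We say that $Q$ has no elementary subquotients if no quotient of $Q$ has an elementary ideal. In that case $\pi(Q)$ contains no nonzero compact operator, for any representation $\pi$. Indeed, the compact operators in $\pi(Q)$ form an ideal that is a direct sum of elementary algebras.

\begin{theorem}\label{thm: criterion}
Let $Q$ have no dimension growth and no elementary subquotients. Then $\sr(Q)=1$ if and only if $\KK_1(Q)\to\KK_1(Q/I)$ is surjective for every ideal $I$ of $Q$.
\end{theorem}
\begin{proof}
Necessity is part of (F2). For sufficiency we may replace $Q$ by $Q\otimes\K$, and so assume that $Q$ is stable. Write $Q$ as the closure of a directed union of subalgebras $R_i\in\Rd_d$. It is enough to approximate by invertibles an element $a\in1+R_{i_0}$, since the scalar multiples of such elements are dense in $\widetilde Q$.

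Let $0<\epsilon<1$. Then $g=(\epsilon-|a|)_+$ belongs to $R_{i_0}$. Let $I$ be the ideal of $Q$ that it generates. Modulo $I$ the element $a^*a$ is invertible. Hence so is $a$, because the image of $\widetilde R_{i_0}$ in $\widetilde Q/I$ belongs to $\Rd_d$.

By the hypothesis and the stability of $Q/I$, there is a path in $\GL(\widetilde Q/I)$ from the image of an element of $\GL(\widetilde Q)$ to the image of $a$. Lift this path and approximate the lift by a piecewise linear one. We obtain $i_1\ge i_0$ and $x\in\Co([0,1],\widetilde R_{i_1})$ such that
\[
x_0\in\GL(\widetilde Q),\qquad x_1=a,\qquad x_t\text{ is invertible modulo }I\text{ for all }t.
\]

We claim that some $i\ge i_1$ has the following property: if $\pi$ is an irreducible representation of $\widetilde R_i$ with $\rank\pi(g)\le d$, then $\pi(x_t)$ is invertible for all $t$.

Suppose not. For each $i\ge i_1$ choose an irreducible representation $\pi_i$ of $\widetilde R_i$, a point $t_i\in[0,1]$, and a unit vector $\xi_i$ with
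\[
\rank\pi_i(g)\le d,\qquad \pi_i(x_{t_i})\xi_i=0.
\]
Let $\omega$ be an ultrafilter on the index set that contains all its tails. The ultraproduct of the $\pi_i$ is a unital representation of $\bigcup_i\widetilde R_i$ on the ultraproduct of their Hilbert spaces. It extends by continuity to a representation $\pi$ of $\widetilde Q$. With $t=\lim_\omega t_i$ and $\xi=(\xi_i)_i$ we have
\[
\rank\pi(g)\le d,\qquad \pi(x_t)\xi=0,\qquad \|\xi\|=1.
\]
Since $Q$ has no elementary subquotients, $\pi(g)=0$. Thus $\pi$ vanishes on $I$, and $\pi(x_t)$ is invertible. This contradiction proves the claim.

For this $i$, Lemma \ref{lem: position} applies to $x\in\Co([0,1],\widetilde R_i)\in\Rd_{d+1}$, with the constant function $g$ and with $r=d+1$. It gives paths $y$ in $S(\widetilde Q,g)$ arbitrarily close to $x$. When $y$ is close enough, $y_0$ is invertible and $y_1$ lies in the component of $a$ in $S(\widetilde Q,g)$. Lemma \ref{lem: component} now gives $\operatorname{dist}(a,\GL(\widetilde Q))\le2\epsilon$.
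\end{proof}

Let $B$ be simple and nonelementary with no dimension growth, and let $R\in\Rd_e$. Then $R\otimes B$ has no dimension growth. By (F4), its simple subquotients are matrix algebras over $B$, so none is elementary. Theorem \ref{thm: criterion} therefore applies to $R\otimes B$.

We also use the following observation.

\begin{lemma}\label{lem: cubes}
Let $\mathcal D$ be a class of C*-algebras that is closed under ideals and local containment. If $\Co([0,1]^n)\in\mathcal D$ for all $n$, then $\mathcal D$ contains every commutative C*-algebra.
\end{lemma}
\begin{proof}
A commutative algebra is an ideal in its unitization. Each finite subset of the unitization lies in the algebra generated by the unit and finitely many positive contractions. That algebra is a quotient of some $\Co([0,1]^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} {\rm(i)--(iii)}]
(i) Necessity is part of (F2). For the converse, choose ideals $0=I_0\subset\dots\subset I_m=B$ with simple successive quotients. Each $I_{j+1}/I_j$ has stable rank one: this is clear if it is elementary, and follows from Theorem \ref{thm: criterion} if it is not. The index map $\KK_1(I_{j+1}/I_j)\to\KK_0(I_j)$ factors through $\KK_1(B/I_j)\to\KK_0(I_j)$, so it is zero. Now apply (F2) inductively.

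(ii) The algebra $B$ is nonelementary because $\KK_0(B)=0$. By (F3), $\KK_*(A\otimes B)=0$ for every $A$. Let $\mathcal D$ be the class of all $A$ with $\sr(A\otimes B)=1$. By (F1) and (F2), it is closed under all the operations of Definition \ref{def: A}. The quotients of $\Co([0,1]^n)\otimes B$ have the form $\Co(Y)\otimes B$, so their $\KK_1$-groups vanish. Hence $\Co([0,1]^n)\in\mathcal D$ by Theorem \ref{thm: criterion}. Lemma \ref{lem: cubes} then gives $\mathcal A\subseteq\mathcal D$.

(iii) By (F1) it suffices to treat $A\in\Rd_1$. If $B$ is elementary, the result follows from Corollary \ref{cor: one} and (F1). Otherwise, let $J$ be an ideal of $A$. The group $\KK_0(A/J)$ is torsion free by Corollary \ref{cor: one}, and $\KK_1(B)=0$. So (F3) gives
\[
\KK_1((A/J)\otimes B)=\KK_1(A/J)\otimes\KK_0(B).
\]
Since $\sr(A)=1$, the map $\KK_1(A)\to\KK_1(A/J)$ is surjective. By naturality, so is $\KK_1(A\otimes B)\to\KK_1((A/J)\otimes B)$. Theorem \ref{thm: criterion} and (F4) give $\sr(A\otimes B)=1$.
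\end{proof}

\subsection{Reduction of the topological dimension}
A 1-dimensional NCCW-complex is an algebra of the form
\begin{equation}\label{eq: NCCW}
C=\{(f,e)\in\Co([0,1],F)\oplus E: f(0)=\alpha_0(e),\ f(1)=\alpha_1(e)\},
\end{equation}
where $E$ and $F$ are finite dimensional and $\alpha_0,\alpha_1\colon E\to F$ are *-homomorphisms, not necessarily unital. We call the simple summands of $F$ and $E$ the edges and the vertices of $C$. Subdividing $[0,1]$ gives another presentation of the same algebra. Note that $C\in\Rd_1$.

Let $\NN$ be the class of C*-algebras locally contained in the class of 1-dimensional NCCW-complexes. It is clearly closed under matrix algebras and local containment. The next two lemmas are general facts about $\NN$; the dimension is lowered in Proposition \ref{prop: cells}.

\begin{lemma}\label{lem: hereditary}
The class $\NN$ is closed under hereditary subalgebras.
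\end{lemma}
\begin{proof}
Let $C$ be as in \eqref{eq: NCCW}. Call a self-adjoint element $c=(f,e)$ polynomial if $f$ is a polynomial. Such elements are dense in the self-adjoint part of $C$, since Bernstein approximation preserves the values at $0$ and $1$.

We first show that, for $c$ polynomial and $\delta>0$, the hereditary subalgebra $D$ of $C$ generated by $(c-\delta)_+$ is a 1-dimensional NCCW-complex. By Rellich's theorem, a Hermitian matrix depending analytically on a real parameter has an analytic orthonormal basis of eigenvectors \cite[II.6]{Kato}. After conjugating by a path of unitaries, we may thus assume that $f$ is diagonal with analytic entries. There is then a partition $0=t_0<\dots<t_m=1$ such that the support projection $q(t)$ of $(f(t)-\delta)_+$ has a constant value $q_j$ on $(t_{j-1},t_j)$. Moreover, $q(t_{j-1}),q(t_j)\le q_j$. Let $q_E$ be the support projection of $(e-\delta)_+$. By Dini's theorem, $D$ consists of the $(f',e')\in C$ with $e'\in q_EEq_E$ and $f'(t)\in q(t)Fq(t)$ for all $t$. This is an algebra of the form \eqref{eq: NCCW}, with $F$ and $E$ replaced by
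\[
\bigoplus_{j=1}^mq_jFq_j\qquad\text{and}\qquad q_EEq_E\oplus\bigoplus_{j=1}^{m-1}q(t_j)Fq(t_j).
\]

Now let $H$ be a hereditary subalgebra of $Q\in\NN$, let $G\subseteq H$ be finite, and let $\epsilon>0$. Fix a positive contraction $h\in H$ with $\|h^{3/2}yh^{3/2}-y\|<\epsilon$ for $y\in G$. For $\delta>0$, choose a 1-dimensional NCCW-complex $C$, a *-homomorphism $\phi\colon C\to Q$, a polynomial element $c\in C$, and elements $y'\in C$ such that
\[
\|\phi(c)-h\|<\delta,\qquad\|\phi(y')-y\|<\delta\quad(y\in G).
\]
Let $D$ be as above, and put $b=(\phi(c)-\delta)_+$ and $x=h^{1/2}b$. Since $\phi(c)-\delta\le h\le1$, we have $b^3\le x^*x\le b^2$. So, if $x=v|x|$ is the polar decomposition in $Q^{**}$, conjugation by $v$ is an isomorphism of $\overline{bQb}$ onto $\overline{xQx^*}\subseteq H$. Therefore $\psi=v\phi(\cdot)v^*$ is a *-homomorphism from $D$ to $H$.

As $\delta\to0$, the elements $x$, $|x|$, and $b^{3/2}$ all tend to $h^{3/2}$. Hence so does $vb^{3/2}$, and
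\[
\psi\bigl((c-\delta)_+^{3/2}\,y'\,(c-\delta)_+^{3/2}\bigr)=vb^{3/2}\phi(y')b^{3/2}v^*\longrightarrow h^{3/2}yh^{3/2}.
\]
For small $\delta$, each $y\in G$ is thus within $\epsilon$ of $\psi(D)$.
\end{proof}

\begin{lemma}\label{lem: limit}
Let $Q\in\NN$. Then every finite subset of $Q$ can be approximated from subalgebras of $Q$ that are 1-dimensional NCCW-complexes. If $Q$ is separable, it is the inductive limit of a sequence of such complexes.
\end{lemma}
\begin{proof}
Let $C$ be as in \eqref{eq: NCCW}, let $\phi\colon C\to Q$ be a *-homomorphism, let $G\subseteq C$ be finite, and let $\epsilon>0$. After subdividing, we may assume that the elements of $G$ vary by less than $\epsilon$ along each edge. The spectrum of $C$ consists of the vertices and a copy of $(0,1)$ for each edge. Let $Z$ be the closed subset corresponding to the quotient $\phi(C)$.

On each edge not contained in $Z$, choose an interval $(s,t)$ that misses $Z$ and a continuous map $\lambda\colon[0,1]\to[0,1]$ equal to $0$ on $[0,s]$ and to $1$ on $[t,1]$. On the other edges let $\lambda$ be the identity. Applied edge by edge, the formula $\Lambda(f,e)=(f\circ\lambda,e)$ defines an endomorphism of $C$ that moves the elements of $G$ by at most $\epsilon$. The kernel of $\phi\circ\Lambda$ consists of the elements that vanish on the edges contained in $Z$ and on a certain set of vertices, which includes all the vertices attached to those edges. So the image of $\phi\circ\Lambda$ is isomorphic to the NCCW-complex formed by these edges and vertices. This proves the first assertion.

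The second assertion follows from two standard results. First, 1-dimensional NCCW-complexes are semiprojective \cite[Theorem 6.2.2]{ELP1}; in the nonunital case apply this to the unitization. Second, let $\mathcal D$ be a class of separable semiprojective algebras. If the finite subsets of a separable algebra can be approximated from subalgebras in $\mathcal D$, then it is the limit of a sequence in $\mathcal D$ (see \cite[Lemma 15.2.2]{Loring} and \cite[Section 3]{Thiel}).
\end{proof}

\begin{proposition}\label{prop: cells}
Let $Q$ have stable rank one, and suppose that $\KK_0(I)=0$ for every ideal $I$ of $Q$. Let $C$ be a 1-dimensional NCCW-complex and let $P=\Co([0,1],C)$. Then every *-homomorphism $\phi\colon P\to Q$ can be approximated on finite sets by *-homomorphisms that factor through 1-dimensional NCCW-complexes.
\end{proposition}
\begin{proof}
In the notation of \eqref{eq: NCCW}, $P$ consists of the pairs
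\[
(f,e)\in\Co([0,1]^2,F)\oplus\Co([0,1],E),\qquad f(s,j)=\alpha_j(e(s))\quad(j=0,1).
\]
Let $G\subseteq P$ be finite and let $\epsilon>0$. Choose a square grid $\Gamma$ on $[0,1]^2$ so fine that, for $(f,e)\in G$, the function $f$ varies by less than $\epsilon$ on each closed square. Let $J$ be the ideal of pairs $(f,0)$ with $f|_\Gamma=0$.

The quotient $P/J$ is a 1-dimensional NCCW-complex. Indeed, it has a copy of $E$ at each vertex and along each edge of the subdivided interval $[0,1]$, and a copy of $F$ at each vertex and along each edge of $\Gamma$ that does not lie in the top or bottom side. We shall approximate $\phi$ by a *-homomorphism that vanishes on $J$.

Write $J=\bigoplus_kJ_k$, where $J_k=\Co_0(\Delta_k^\circ,\M_{n_k})$ and $k$ runs over the pairs consisting of a closed square $\Delta_k$ and a summand $\M_{n_k}$ of $F$. For $p\in P$, let $p_k\in\Co(\Delta_k,\M_{n_k})$ be the corresponding restriction. The hereditary subalgebras $H_k$ of $Q$ generated by the $\phi(J_k)$ are mutually orthogonal; we discard those that are zero. The map $\phi\colon J_k\to H_k$ is nondegenerate, so it extends to a unital *-homomorphism into the multiplier algebra,
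\[
\rho_k\colon\Co(\Delta_k,\M_{n_k})\to\mathcal M(H_k).
\]
It satisfies $\phi(p)h=\rho_k(p_k)h$ for $p\in P$ and $h\in H_k$.

Fix $k$, and identify $\Delta_k$ with the closed unit disc $\mathbb D$, with coordinate function $z$. The constant matrix units identify $H_k$ with $H\otimes\M_{n_k}$ and $\rho_k$ with $\rho\otimes\id$, where $H$ is a hereditary subalgebra of $Q$ and $\rho\colon\Co(\mathbb D)\to\mathcal M(H)$ is unital. By hypothesis, (F1), and (F4), we have $\sr(H)=1$ and $\KK_0(H)=0$. Let $T=\rho(\Co(\mathbb D))+H$. Since $\rho$ maps functions vanishing on the circle into $H$, the algebra $T/H$ is a quotient of $\Co(\mathbb T)$. So $\sr(T)=1$ by (F2), and the unitary $\rho(z)+H$ lifts to a unitary $u\in T$.

Define $\sigma\colon\Co(\mathbb D)\to\mathcal M(H)$ by $\sigma(f)=f(u)$, and put $\sigma_k=\sigma\otimes\id$. Then $\sigma_k$ vanishes on $J_k$, agrees with $\rho_k$ on constant functions, and agrees with $\rho_k$ modulo $H_k$. Thus
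\[
\psi(p)=\phi(p)+\sum_k\bigl(\sigma_k(p_k)-\rho_k(p_k)\bigr)
\]
belongs to $Q$, and $\|\psi(p)-\phi(p)\|\le2\epsilon$ for $p\in G$.

Let $q_k\in Q^{**}$ be the unit of $H_k^{**}$. These projections are mutually orthogonal, and $q_k\phi(p)=\rho_k(p_k)=\phi(p)q_k$. Therefore
\[
\psi(p)=\Bigl(1-\sum_kq_k\Bigr)\phi(p)+\sum_k\sigma_k(p_k).
\]
This exhibits $\psi$ as a sum of *-homomorphisms with orthogonal ranges, each of which vanishes on $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} {\rm(iv)}]
Put $Q_n=\Co([0,1]^n)\otimes B$. By part (ii), $\sr(Q_n)=1$. By (F3) and (F4), every ideal of $Q_n$ has trivial $\KK_0$-group. We have $Q_0=B\in\NN$. If $Q_n\in\NN$, then $Q_{n+1}=\Co([0,1],Q_n)$ is locally contained in the class of algebras $\Co([0,1],C)$ with $C$ a 1-dimensional NCCW-complex, and Proposition \ref{prop: cells} gives $Q_{n+1}\in\NN$. So $Q_n\in\NN$ for all $n$.

Let $\mathcal D$ be the class of all $A$ with $A\otimes B\in\NN$. It is closed under matrix algebras and local containment, and under hereditary subalgebras by Lemma \ref{lem: hereditary}. By Lemma \ref{lem: cubes} it contains every $\Co_0(X)$. It therefore contains $\Co_0(X)\otimes\K$ and its hereditary subalgebras, among which are all algebras stably isomorphic to $\Co_0(X)$. Hence $A\otimes B\in\NN$ for $A$ as in (iv). For separable $A$, Lemma \ref{lem: limit} gives the inductive limit decomposition.

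A 1-dimensional NCCW-complex has decomposition rank at most one \cite[Theorem 1.6]{Winter}. By Lemma \ref{lem: limit} and Arveson's extension theorem, so does $A\otimes B$. The nuclear dimension is at most the decomposition rank, so it remains to see that it is not zero. If it were, each element of $A\otimes B$ would lie in an AF subalgebra \cite[Section 2]{WZ}, and $A\otimes B$ would contain a nonzero projection. However, $\sr(A\otimes B)=1$ by Corollary \ref{cor: one} and (F1), and $\KK_0(A\otimes B)=0$ by (F3). By cancellation, every projection in $A\otimes B$ is zero.
\end{proof}

The algebra $\mathcal W$ is a simple limit of a sequence of 1-dimensional NCCW-complexes and has trivial K-groups \cite{Jacelon}. So parts (ii) and (iv) specialize as follows.

\begin{corollary}
If $A\in\mathcal A$, then $\sr(A\otimes\mathcal W)=1$. If $A$ is a separable inductive limit of algebras of the form $\Co_0(X)\otimes\M_n$, then $A\otimes\mathcal W$ is the inductive limit of a sequence of 1-dimensional NCCW-complexes.
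\end{corollary}

\end{document}
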